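\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\mwt}{\operatorname{mwt}}

\title{A Computer-Free Proof that\\ Minimum-Weight Triangulation is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{minimum-weight triangulation} (MWT) problem asks for a triangulation of a planar point set whose edges have the least total length. Mulzer and Rote showed in 2006 that it is strongly NP-hard, using gadgets that were verified by computer. We give a short proof that can be checked by hand. The reduction is from PLANAR VERTEX COVER and has a single building block: a dense row of points that must choose between two nearest targets. The computation of optimal triangulations is replaced by one inequality, which follows from the angle sum of a triangle.
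\end{abstract}

\section{Introduction}

Let $S$ be a finite set of points in the plane, not all on one line. A \emph{triangulation} $T$ of $S$ is a maximal set of non-crossing segments that join points of $S$ and have no point of $S$ in their interior. It divides the convex hull of $S$ into triangles. We write $w(T)$ for its \emph{weight}, the sum of the Euclidean lengths of its edges, and $\mwt(S)$ for the smallest weight of any triangulation. In the decision version of the MWT problem, the input is a set $S\subset\mathbb Z^2$ and an integer $W$, and the question is whether $\mwt(S)\le W$.

We give a new proof of the theorem of Mulzer and Rote~\cite{MR} that this problem is strongly NP-hard, that is, NP-hard even if all numbers in the input are polynomially bounded. The proof also covers their two supplementary statements, on rounded edge lengths and on approximation.

\subsection{History of the MWT problem}

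\paragraph{Algorithms.}
The problem is one of the twelve left open in the book of Garey and Johnson~\cite{GJ}. For simple polygons it is solved by dynamic programming~\cite{Gilbert,Klincsek}. For point sets, local criteria such as the $\beta$-skeleton~\cite{Keil} identify some edges of the optimum. There is a quasi-polynomial approximation scheme~\cite{RS}, and a factor of $4.575$ has recently been achieved in polynomial time~\cite{AMM}.

\paragraph{Hardness.}
Lloyd~\cite{Lloyd} proved that it is NP-complete to decide whether a given set of segments contains a triangulation. The difficulty with the MWT problem is that every segment is available, so that unwanted edges must be excluded by their lengths alone. Mulzer and Rote achieved this with ten kinds of finely tuned pieces, some with almost 500 points, starting from a wire found by Snoeyink~\cite{BS}. They certify the boundaries of the pieces with the $\beta$-skeleton, separate the pieces by a lemma with 21 cases, and compute the optimal triangulations of each piece in interval arithmetic. The verification takes about 1000 lines of code. We know of no other proof of their theorem.

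\subsection{Our Methods and Results}

We never determine an optimal triangulation. Instead, we place $K$ points very close together in a row, for a large number $K$. On one side of the row, each of these points needs an edge, and all available edges are long. These edges dominate the weight, and the rest of the triangulation contributes only an error term. What remains is to choose a target for each row so that the edges do not cross. The only results that we import are the NP-completeness of PLANAR VERTEX COVER and a standard way of drawing planar graphs.

Several ingredients have precedents. Wires that propagate a left/right state come from~\cite{BS,MR}. Dense groups of points whose long edges dominate the weight appear in the bad examples for the Delaunay and greedy triangulations~\cite{Kirkpatrick,Levcopoulos}. Long chains of points amplify costs in the reductions from vertex cover to flip distance~\cite{LP,Pilz}. Fekete~\cite{Fekete} proves the hardness of MaxMin length triangulation by way of a problem about choosing disjoint segments, and our proof has the same two stages. Accounting for the weight triangle by triangle is usual in linear programming bounds for the MWT~\cite{YY}.

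\section{Overview of the Reduction}

The intermediate problem concerns horizontal and vertical segments, called \emph{bars}, that touch in T-shaped junctions. One half of each bar has to be chosen so that the chosen halves are disjoint, and certain halves cost one unit.

In Section~\ref{sec:pieces} we replace each bar by a row of points at its center and a target near each end. The row looks to one side of the bar only, and on that side the two targets are its nearest points. This one-sidedness allows the edges of different rows to conflict, although each row uses a nearest point. With the lower bound of Section~\ref{sec:tool}, we show that the weight of the MWT reveals the cost of the cheapest choice of halves.

In Section~\ref{sec:gadgets} we represent each vertex of a planar graph by a wire of bars and each edge by a single bar. The cheapest choice of halves then corresponds to a smallest vertex cover.

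\section{PLANAR VERTEX COVER}

In the PLANAR VERTEX COVER problem, the input is a planar graph $G$ with $n\ge3$ vertices and an integer $k\le n$. The question is whether some set of at most $k$ vertices contains an endpoint of every edge. This problem is NP-complete~\cite{GJS}. We draw $G$ by means of a \emph{visibility representation}.

\begin{theorem}[Rosenstiehl and Tarjan~\cite{RT}; Tamassia and Tollis~\cite{TT}]\label{thm:visibility}
Given a planar graph with $n\ge 3$ vertices, one can compute in polynomial time pairwise disjoint horizontal segments $s_v=[a_v,b_v]\times\{y_v\}$, one for each vertex $v$, and a number $x_e$ for each edge $e=uv$, such that the vertical segment from $(x_e,y_u)$ to $(x_e,y_v)$ has its ends on $s_u$ and $s_v$ and meets no other segment $s_w$. All coordinates are integers, with $0\le x\le 2n$ and $0\le y\le n$. \qed
\end{theorem}

We may assume that the numbers $x_e$ are distinct, at the price of a width of $O(n^2)$. Indeed, if there are $m$ edges, multiply all $x$-coordinates by $m+1$, extend each $s_v$ by $m$ to the right, and move the $i$-th edge by $i$ to the right. This changes no incidence with the segments $s_v$.

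\section{A Geometric Tool}\label{sec:tool}

Suppose that each of several points needs a long edge. We would like to add up these lengths, but one edge might serve both of its endpoints. The next lemma shows that the sum is a lower bound nevertheless.

\begin{lemma}[The Angle Lemma]\label{lem:angle}
Let $T$ be a triangulation of $S$, and let $P\subseteq S$ consist of interior points of the convex hull. For each $p\in P$, let $F_p$ be an open half-plane with $p$ on its boundary. Then $T$ has an edge from $p$ to a point of $F_p$. If $\ell(p)$ is the length of the shortest such edge, then
\[
w(T)\ \ge\ \sum_{p\in P}\ell(p).
\]
\end{lemma}

\begin{proof}
For a triangle $\Delta$ of $T$ with vertex $p$, let $\theta(p,\Delta)$ be the part of its angle at $p$ that lies in $F_p$. If $p$ is not a vertex of $\Delta$, put $\theta(p,\Delta)=0$. The triangles at $p$ surround $p$, and the angles of a triangle add up to $\pi$. Hence
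\[
\sum_\Delta\theta(p,\Delta)=\pi\quad\text{for every }p,
\qquad
\sum_{p\in P}\theta(p,\Delta)\le\pi\quad\text{for every }\Delta.
\]
Let $s(\Delta)$ be half the perimeter of $\Delta$; no side is longer than this. If $\theta(p,\Delta)>0$, then $\Delta$ has a vertex in $F_p$. So $\ell(p)$ exists, and $\ell(p)\le s(\Delta)$. Since an edge lies in at most two triangles,
\[
\sum_{p}\ell(p)
=\sum_{p,\Delta}\frac{\theta(p,\Delta)}{\pi}\,\ell(p)
\le\sum_{p,\Delta}\frac{\theta(p,\Delta)}{\pi}\,s(\Delta)
\le\sum_\Delta s(\Delta)\le w(T).\qedhere
\]
\end{proof}

\section{The Elementary Piece}\label{sec:pieces}

\subsection{Bars}

A \emph{bar} is a horizontal or vertical segment together with its \emph{front}, which is one of the two open half-planes bounded by its line. The center divides the bar into two closed \emph{halves}, whose common length is the \emph{radius}. The center and the two ends are the \emph{nodes} of the bar. Its \emph{zone} is the half-disk of all points of the front whose distance from the center is at most the radius. See Figure~\ref{fig:bar}a.

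\begin{definition}
A \emph{layout} is a nonempty finite set of bars whose nodes have integer coordinates, subject to two conditions.
\begin{itemize}
\item[(C1)] Two bars that meet are perpendicular. Their common point is an end of one of them, the \emph{guest}, and is not a node of the other, the \emph{host}. The center of the guest lies in the front of the host.
\item[(C2)] No zone contains a node.
\end{itemize}
In addition, some ends may be \emph{marked}. A marked end must not lie on another bar.

A \emph{selection} consists of one half of each bar, such that these halves are pairwise disjoint. Its \emph{cost} is the number of marked ends that it contains.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,font=\small]
\fill[black!10] (2,0) arc (0:180:2) -- cycle;
\draw[very thick] (-2,0)--(2,0);
\draw[very thick] (1.5,0)--(1.5,2.3);
\draw[very thick,dotted] (1.5,2.3)--(1.5,2.7);
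\foreach \p in {(-2,0),(0,0),(2,0),(1.5,0),(1.5,2)} \fill \p circle (2.2pt);
\node at (-0.2,0.9) {zone};
\node[below] at (-1,0) {host};
\node[right] at (1.5,2.3) {guest};
\node at (0,-1) {(a)};
\begin{scope}[xshift=6.5cm]
\draw[dotted] (-2.6,0)--(2.6,0);
\draw (0.1,0)--(0.55,0);
\foreach \x in {0.1,0.25,0.4,0.55}
  {\draw[thin] (0,-0.4)--(\x,0)--(2.6,0.6); \fill (\x,0) circle (1.2pt);}
\foreach \p in {(0,-0.4),(-2.6,0.6),(2.6,0.6),(1.95,0)} \fill \p circle (1.7pt);
\draw[dashed] (1.7,2.5)--(1.95,0);
\node[above] at (0.2,0.05) {row};
\node[left] at (0,-0.4) {anchor};
\node[above] at (-2.6,0.6) {tip};
\node[above] at (2.6,0.6) {tip};
\node[below] at (2.1,0) {tip of the guest};
\node at (0,-1) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) Two bars that meet. (b) The points that replace the host, not to scale. Edges from its row to the right tip cross the dashed edge of the guest.}
\label{fig:bar}
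\end{figure}

\subsection{Replacing Bars by Points}

Fix a layout that has a selection. Let $N$ be the number of bars, $\rho$ the sum of their radii, and $\tau\le N$ the smallest cost of a selection. Let $D\ge2$ be an integer upper bound on the diameter of the layout. Put
\[
h=\frac1{30ND},
\]
and let $K\ge h^{-3}$ be an integer.

For a bar $B$, choose Cartesian coordinates in which $B=[-r,r]\times\{0\}$ and the front is $y>0$. We replace $B$ by the following points (Figure~\ref{fig:bar}b):
\begin{itemize}
\item the \emph{row}, consisting of the $K$ points $(jh^2/K,\,0)$ for $j=1,\dots,K$;
\item the \emph{anchor} $(0,-h^2)$;
\item one \emph{tip} $(\pm r',h)$ for each end $(\pm r,0)$, where $r'=r+h$ if that end is marked and $r'=r$ otherwise.
\end{itemize}
Let $S$ be the set of all these points, for all bars. The row and the anchor \emph{belong} to the center, and each tip belongs to its end. Every point of $S$ is within distance $2h$ of the node to which it belongs. By (C1) all nodes are distinct, so $|S|=N(K+3)$.

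We make two observations. First, the triangle formed by the anchor and the two tips contains the points $(x,0)$ with $|x|<rh/(1+h)$ in its interior. Hence all row points are interior points of the convex hull of $S$.

Second, a node of another bar that lies on $B$ must be an unmarked end of a guest of $B$. Its tip is displaced perpendicularly to the guest, that is, along $B$. Therefore:
\begin{equation}\tag{$*$}\label{eq:guest}
\parbox{0.85\textwidth}{A point of another bar whose node lies on $B$ is itself on the line of $B$, at distance at least $1-h$ from the center of $B$.}
\end{equation}

\subsection{Analysis of the Piece}

\begin{lemma}\label{lem:distance}
Let $p$ be a row point of a bar $B$ of radius $r$.
\begin{itemize}
\item[\textup{(a)}] The distance from $p$ to a tip $(\pm r',h)$ of $B$ is between $r'-h^2$ and $r'+2h^2$.
\item[\textup{(b)}] Every other point of $S$ in the front of $B$ has distance at least $r+7Nh$ from $p$.
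\end{itemize}
\end{lemma}

\begin{proof}
(a) The distance is $\sqrt{d^2+h^2}$, where $|d-r'|\le h^2$. Since $d\ge 1/2$, it lies between $d$ and $d+h^2$.

(b) Let $q$ be such a point, let $z$ be its node, and let $c$ be the center of $B$. The row and the anchor of $B$ are not in the front, so $q$ comes from another bar, and $z\notin B$ by~\eqref{eq:guest}. Nor can $z$ lie strictly behind the line of $B$, since it would be at least one unit behind, and $|qz|\le2h$. Thus $z$ lies on the line but outside $B$, or, by (C2), in the front but outside the zone. In both cases $|cz|>r$. As $c$ and $z$ are integer points,
\[
|cz|\ \ge\ \sqrt{r^2+1}\ \ge\ r+\frac1{3r}\ \ge\ r+\frac1{3D}\ =\ r+10Nh.
\]
Moving from $c$ to $p$ and from $z$ to $q$ loses at most $3h$.
\end{proof}

A \emph{spoke} of a half is a segment from a row point of its bar to the tip at the end of that half.

\begin{lemma}\label{lem:cross}
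If halves of two different bars meet, then every spoke of one crosses every spoke of the other.
\end{lemma}

\begin{proof}
Use the coordinates of the host. After a reflection if necessary, the common point is $(a,0)$ with $1\le a\le r-1$. Consider the vertical strip $|x-a|\le h$. A spoke of the host traverses the strip from left to right, at heights strictly between $0$ and $h$. A spoke of the guest stays within the strip. It starts at height at least $1-h^2>h$ and ends at height $0$, by~\eqref{eq:guest}. So the two spokes cross.
\end{proof}

\begin{proposition}\label{prop:weight}
We have $\bigl|\mwt(S)-K(\rho+\tau h)\bigr|\le Kh/4$.
\end{proposition}

\begin{proof}
\emph{Lower bound.} Let $T$ be a triangulation of $S$. We apply the Angle Lemma to all row points, each with the front of its bar as the half-plane. If $e_B$ is a shortest edge of $T$ from the row of $B$ into the front of $B$, this gives
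\[
w(T)\ \ge\ K\sum_B|e_B|.
\]
By Lemma~\ref{lem:distance}, each $|e_B|$ is at least the radius of $B$ minus $h^2$. If some $e_B$ is not a spoke of $B$, then part (b) adds $7Nh\ge\tau h$ to this estimate. Otherwise, each $e_B$ is a spoke of a half of $B$. The edges of $T$ do not cross, so these halves form a selection, by Lemma~\ref{lem:cross}. At least $\tau$ of them have a marked end, and each of those adds $h$, by part (a). In both cases,
\[
w(T)\ \ge\ K(\rho+\tau h-Nh^2).
\]

\emph{Upper bound.} Take a selection of cost $\tau$. For each bar $B$, draw the $K$ spokes of the selected half, join consecutive row points, and join the anchor to all row points. These edges triangulate a quadrilateral $Q_B$, whose corners are the anchor, the selected tip, and the first and last points of the row.

The quadrilateral $Q_B$ stays within distance $2h$ of the selected half. Disjoint halves are at least one unit apart, so the quadrilaterals are pairwise disjoint. Moreover, $Q_B$ contains no further point of $S$. A point whose node is not on the selected half is too far away. A point of another bar whose node is on that half is excluded by~\eqref{eq:guest}, since $Q_B$ meets the line of $B$ only between the first and last row points.

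We have therefore drawn a plane graph on $S$, and we complete it to a triangulation in any way. The inner points of the rows are already surrounded by triangles and receive no new edge. The new edges thus form a plane graph on at most $5N$ points. There are at most $15N$ of them, each of length at most $2D$, so their total length is at most $30ND=1/h\le Kh^2$.

By Lemma~\ref{lem:distance}(a), the spokes have total length at most $K(\rho+\tau h+2Nh^2)$. Each bar has fewer than $2K$ other edges, each of length at most $2h^2$. Altogether,
\[
\mwt(S)\ \le\ K(\rho+\tau h+7Nh^2).
\]
Since $7Nh<1/4$, the two bounds prove the claim.
\end{proof}

\section{Larger Gadgets}\label{sec:gadgets}

Take a visibility representation of $G$ with distinct numbers $x_e$. Multiply all $x$-coordinates by $24n$ and all $y$-coordinates by $10$, and keep the names $a_v,b_v,y_v,x_e$ for the new values. Put $\eta=1/(10n)$. The gadgets are shown in Figure~\ref{fig:wire}.

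\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.18,font=\small]
\foreach \a/\b/\y in {0/12/-4,12/24/4,24/30/-4,30/36/4,36/48/-4,48/60/4}
  {\draw[very thick] (\a-1,\y)--(\b+1,\y);
   \draw[->] ({(\a+\b)/2},\y)--({(\a+\b)/2},{0.55*\y});}
\foreach \x in {12,24,30,36,48}
  {\draw[very thick] (\x,-4)--(\x,4); \draw[->] (\x,0)--(\x+1.8,0);}
\draw[very thick] (11,3.4)--(11,9);
\draw[very thick,dotted] (11,9)--(11,11);
\draw[->] (11,8)--(12.8,8);
\draw[very thick] (35,-3.4)--(35,-9);
\draw[very thick,dotted] (35,-9)--(35,-11);
\draw[->] (35,-8)--(36.8,-8);
\draw[fill=white] (61,4) circle (0.6);
\node[below] at (6,-4) {$H_1$};
\node[above] at (18,4) {$H_2$};
\node[left] at (12,0) {$V_1$};
\node[below] at (42,-4) {$H_5$};
\node[above] at (54,4) {$H_t$};
\node[left] at (11,8) {$L_e$};
\node[left] at (35,-8) {$L_f$};
\end{tikzpicture}
\caption{A wire with two links, drawn closer together than they are. Arrows point to the front, and the circle is the marked end. An extra breakpoint has moved the port $H_5$ of $f$ to the lower level.}
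\label{fig:wire}
\end{figure}

\subsection{The Wire}

The \emph{wire} of a vertex $v$ is determined by \emph{breakpoints} $\xi_0<\xi_1<\dots<\xi_t$. These are the multiples of $12$ in $[a_v-12,\,b_v+12]$, together with $x_e-6$ for some edges $e$ at $v$, to be chosen below. Consecutive breakpoints thus differ by $6$ or $12$. The wire consists of the bars
\begin{align*}
H_i&=[\xi_{i-1}-1,\ \xi_i+1]\times\{y_v+4(-1)^i\} &&(1\le i\le t),\\
V_i&=\{\xi_i\}\times[y_v-4,\ y_v+4] &&(1\le i<t).
\end{align*}
The bars $H_i$ alternate between a lower and an upper \emph{level}, and the front of each is the side that contains the other level. The front of each $V_i$ is to the right. The right end of $H_t$ is marked.

We call the right half of $H_i$ and the half of $V_i$ that ends on $H_{i+1}$ the \emph{forward} halves. The other halves are \emph{backward}. In the sequence $H_1,V_1,H_2,\dots,H_t$, the forward half of each bar meets the backward half of the next.

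\subsection{The Link}

The \emph{port} of an edge $e$ at its endpoint $v$ is the bar $H_i$ of the wire of $v$ with $\xi_{i-1}=x_e$. We want it to be on the upper level if the other endpoint of $e$ lies above $v$, and on the lower level otherwise. To achieve this, go through the edges at $v$ from left to right, and insert the breakpoint $x_e-6$ whenever the port of $e$ is on the wrong level. This switches the level of that port and does not affect the earlier ones.

An edge $e=uv$ with $y_u<y_v$ is now represented by one bar, the \emph{link}
\[
L_e=\{x_e-1\}\times[\,y_u+4-\eta,\ y_v-4+\eta\,],
\]
whose front is to the right. Its radius is greater than $1$ and less than $5n$. It passes through the left ends of the two ports of $e$ and extends beyond them by~$\eta$.

\subsection{Putting the Gadgets Together}

\begin{lemma}\label{lem:layout}
After scaling by $1/\eta$, the wires and links form a layout. Two bars meet only if they are consecutive in a wire, or if they are a link and one of its ports.
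\end{lemma}

\begin{proof}
We work with the coordinates before this last scaling. All coordinates of nodes are integers, except for the heights of the ends of links, which are multiples of $\eta$. So the scaled nodes are integer points.

\emph{Separation.} The bars $H_i$ have radius at most $7$, and the bars $V_i$ have radius $4$. Hence the wire of $v$ and all its zones lie in the \emph{box}
\[
[a_v-13,\ b_v+13]\times[y_v-4,\ y_v+4].
\]
The boxes are pairwise disjoint. A link $L_e$ and its zone lie in the rectangle of width $5n$ that has $L_e$ as its left side. These rectangles are also pairwise disjoint, since the numbers $x_e$ are distinct multiples of $24n$.

The rectangle of $e=uv$ meets no box other than those of $u$ and $v$. Indeed, if the box of a third vertex $w$ overlaps it in height, then $y_w$ lies between $y_u$ and $y_v$. By Theorem~\ref{thm:visibility}, the distance from $x_e$ to $[a_w,b_w]$ is then at least $24n>5n+14$.

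It follows that the nodes in the box of $v$ are those of its wire and one end of each link at $v$.

\emph{Condition \textup{(C1)}.} Horizontal bars on the same level of a wire are at least $4$ apart. The bar $V_i$ meets only $H_i$ and $H_{i+1}$ in its wire, and it is a guest of both. A link reaches only one level of each of its two wires, and its $x$-coordinate is not a breakpoint. So it meets only its two ports, and it is the host of both. In each case, the common point is not a node of the host, and the center of the guest is in the front of the host. The marked ends lie on no other bar.

\emph{Condition \textup{(C2)} for vertical bars.} Let $R<5n$ be the radius, so that $2R\eta<1$. A node in the front has horizontal distance at least $1$ from the center. If its vertical distance from the center is at least $R-\eta$, it is outside the zone, because
\[
1+(R-\eta)^2>R^2.
\]
For a link, this argument applies to all nodes in its two boxes. For $V_i$, it applies to all nodes in the box except the centers of the other bars $V_j$, and these are at distance at least $6>4$.

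\emph{Condition \textup{(C2)} for horizontal bars.} The radius of $H_i$ is $g/2+1\le7$, where $g=\xi_i-\xi_{i-1}\le12$. The box contains three kinds of nodes in the front of $H_i$.
\begin{itemize}
\item A node on the other level, or within $\eta$ of it, has distance at least $8-\eta>7$ from the center of $H_i$.
\item The center of a bar $V_j$ has squared distance at least $(g/2)^2+16>(g/2+1)^2$.
\item An end of a link near the level of $H_i$ lies directly above or below an end of a bar on that level. Its horizontal distance from the center of $H_i$ is therefore at least the radius, and its vertical distance is positive.
\end{itemize}
None of these nodes lies in the zone.
\end{proof}

\begin{lemma}\label{lem:cover}
This layout has a selection, and the smallest cost of a selection equals the size of a smallest vertex cover of $G$.
\end{lemma}

\begin{proof}
Let $U$ be a vertex cover. Select all forward halves in the wires of vertices in $U$, and all backward halves in the other wires. In each link, select a half that leads to a vertex in $U$. That half meets only the backward half of a port, which is not selected. This is a selection of cost $|U|$.

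Conversely, given a selection, let $U$ be the set of vertices whose marked end is selected. For any edge $e$, the selected half of $L_e$ meets the backward half of the port at some endpoint $v$ of $e$. The port must therefore use its forward half. This forces the next bar of the wire to use its forward half, and so on up to $H_t$. Hence $v\in U$. So $U$ is a vertex cover, and its size is the cost of the selection.
\end{proof}

\section{The Reduction}

\begin{theorem}[Mulzer and Rote~\cite{MR}]\label{thm:main}
The MWT problem is strongly NP-hard.
\end{theorem}

\begin{proof}
Given an instance $(G,k)$ of PLANAR VERTEX COVER, build the layout of Lemma~\ref{lem:layout}, with $D$ equal to the width plus the height of its bounding box. Both $N$ and $D$ are polynomial in $n$. Form the point set $S$ of Section~\ref{sec:pieces} with $K=h^{-3}$, and scale it by $K/h^2$ to obtain a set $S'$ of integer points. Let
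\[
W=\frac{K^2}{h^2}\Bigl(\rho+\bigl(k+\tfrac12\bigr)h\Bigr),
\]
which is an integer because $1/h$ is even. The number of points, their coordinates, and $W$ are polynomially bounded in $n$, and they can be computed in polynomial time.

By Lemma~\ref{lem:cover}, the size of a smallest vertex cover of $G$ is $\tau$. By Proposition~\ref{prop:weight},
\[
\mwt(S')\le W-\frac{K^2}{4h}\quad\text{if }\tau\le k,
\qquad
\mwt(S')\ge W+\frac{K^2}{4h}\quad\text{if }\tau\ge k+1.
\]
Thus $\mwt(S')\le W$ if and only if $G$ has a vertex cover of size at most $k$.
\end{proof}

\begin{corollary}
\textup{(a)} If every edge length is rounded up (or down) to an integer, the MWT problem is strongly NP-complete.

\textup{(b)} For every fixed $\delta>0$, it is NP-hard to find a triangulation of a given set $S$ with weight at most $(1+|S|^{-\delta})\mwt(S)$.
\end{corollary}

\begin{proof}
(a) With rounded lengths, the problem is in NP. A triangulation of $S'$ has at most $3N(K+3)\le 6NK$ edges, so rounding changes its weight by less than $K^2/(4h)$. The same reduction therefore applies.

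(b) Use $K=h^{-q}$ with $q=\max\{3,\lceil2/\delta\rceil\}$, so that $|S|^{-\delta}\le h^2$. Since $\rho\le ND/2$, Proposition~\ref{prop:weight} gives $\mwt(S)\le KND=K/(30h)$. The permitted error is thus at most $Kh/30$. The weight of an approximate solution is then within $Kh/3$ of $K(\rho+\tau h)$, and evaluating it to an accuracy of $Kh/10$ determines $\tau$.
\end{proof}

Mulzer and Rote state (b) for a relative error of order $|S|^{-2}$. The stronger form is only an effect of padding: enlarging $K$ adds points without changing the relative gap.

\section{Conclusion}

\subsection{Dimensions}

The simplicity of the proof is paid for by the size of the instances. Our construction has $N,D=O(n^4)$, and hence $O(n^{28})$ points. We have made no attempt to lower the exponent, and the reduction of~\cite{MR} is far more economical. Our sets also contain many collinear points. The problem allows this, and we make no claim about sets in general position.

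\subsection{Open Problems}

As in~\cite{MR}, membership of the unrounded problem in NP is not addressed; it involves comparing sums of square roots. The existence of a polynomial-time approximation scheme is not excluded either, since our relative gap tends to zero. Finally, the rows of our construction are extremely dense. Is there an equally short proof for point sets whose diameter is only $O(|S|)$ times their smallest distance?

\end{document}
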